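# A folding proof of the Blanc–Furter theorem on length in the Cremona group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanc and Furter proved that the greedy way of lowering the degree of a plane Cremona map by Jonquières maps is optimal after any number of steps. We give a short proof of their full theorem, in every characteristic. A factorisation gives a walk in a graph of divisor classes, and folding along a reflection hyperplane sends walks to walks. Any walk can be folded onto a greedy one without raising any degree. The only geometric input is the basic theory of blow-ups and Hirzebruch surfaces.

## 1. Introduction

We work over an algebraically closed field of any characteristic, and write composition as a product. A map in $\operatorname{Bir}(\mathbb P^2)$ is a *Jonquières map* if it sends some pencil of lines onto a pencil of lines. The *length* $\operatorname{lgth}(f)$ is $0$ if $f$ is linear. Otherwise it is the least number of Jonquières maps with product $f$.

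Let $m_q(f)$ be the multiplicity of the linear system of $f$ at a point $q$, proper or infinitely near. The *homaloidal type* of $f$ is its degree together with the multiset of its nonzero multiplicities. Its *comultiplicity* is
$$\operatorname{comult}(f)=\deg f-\max_q m_q(f).$$
A *predecessor* of $f$ is a map of least degree among the maps $f\varphi$ with $\varphi$ Jonquières.

**Theorem** (Blanc–Furter [BF, Theorem 1]). *Let $f=f_0,f_1,f_2,\dots$ be elements of $\operatorname{Bir}(\mathbb P^2)$ such that each $f_i$, $i\ge1$, is a predecessor of $f_{i-1}$. Let $\varphi_1,\dots,\varphi_n$ be any Jonquières maps, and put $g_n=f\varphi_1\cdots\varphi_n$. Then:*

1. *$\deg f_n\le\deg g_n$;*
2. *$\operatorname{comult}(f_n)\le\operatorname{comult}(g_n)$;*
3. *if $\deg f_n=\deg g_n$, then $f_n$ and $g_n$ have the same homaloidal type.*

*In particular, $\operatorname{lgth}(f)=\min\{n:\deg f_n=1\}$.*

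### Previous work

Castelnuovo [Ca] showed that the degree of a nonlinear map can be lowered by a Jonquières map; see [AC, Chapter 8]. Optimality is due to Blanc and Furter. Lonjou [L] used their results to show that Wright's graph [W] is not hyperbolic.

The only earlier proof of the theorem that I know is the original one [BF, §§2–3]. It has four stages.

- It introduces an infinite Weyl group. Positivity properties of its orbits are proved from the Noether–Castelnuovo theorem and a general-position argument.
- It classifies predecessors for this group, with separate estimates for the comultiplicity.
- It proves numerical optimality by a lexicographic induction on three parameters.
- It realises numerical predecessors by Cremona maps. This uses Castelnuovo's reduction, quoted from [AC], followed by a case analysis and a correcting quadratic map.

### What is new

The theorem is that of Blanc and Furter; the contribution here is the proof.

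The key observation is that folds preserve adjacency in a graph defined only by intersection numbers (Lemma 2). Optimality then follows by one induction on the number of steps (Proposition 3). Assertions (1), (2) and (3) are all read off from that proposition.

We never need to know whether a folded class comes from a Cremona map. This removes the study of Weyl group orbits and all general-position arguments. One minimisation over Hirzebruch surfaces (Lemma 4) replaces Castelnuovo's reduction and its correction. We use no result of [BF], and we do not use the Noether–Castelnuovo theorem.

Several ideas are borrowed. Foldings of Coxeter complexes are due to Tits [T], and folding maps on graphs of parabolic cosets appear in [CL] and [BCL]. Our graph is a numerical version of part of Wright's graph. Comparing degrees after a transposition of two points is already an important step in [BF]. Lemma 4 adapts the Noether–Fano argument of the Sarkisov program [Co].

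## 2. Notation and standard facts

We use the following basic facts; see [H, Chapter V] and [M, Chapter V].

**The lattice.** A *model* is a smooth projective surface $Y$ with a birational map $Y\dashrightarrow\mathbb P^2$, called its marking. Let $Z$ be the direct limit of the groups $\operatorname{Pic}(Y)$ under pull-back by birational morphisms of models. This is the Picard–Manin lattice. It carries the intersection form and a linear form $\omega$, given on $\operatorname{Pic}(Y)$ by $\omega(D)=K_Y\cdot D$. By an *isometry* we mean an automorphism of $Z$ preserving both forms.

Let $B(Y)$ be the set of proper and infinitely near points of $Y$. Let $e_q$ be the class of the exceptional divisor of $q\in B(Y)$. For every model there is an orthogonal decomposition
$$Z=\operatorname{Pic}(Y)\oplus\bigoplus_{q\in B(Y)}\mathbb Ze_q,\qquad e_q^2=\omega(e_q)=-1.$$
By the Hodge index theorem, $a^2>0$ and $a\cdot z=0$ imply $z^2\le0$.

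On $\mathbb P^2$, marked by the identity, let $\ell$ be the class of a line. Thus $\ell^2=1$ and $\omega(\ell)=-3$. For $q\in B(\mathbb P^2)$ put
$$u_q=\ell-e_q.$$

**Cremona maps.** The group $\operatorname{Bir}(\mathbb P^2)$ acts on $Z$ by isometries, through composition with the markings. If $\varphi$ sends the lines through $o$ to the lines through $p$, then $\varphi(u_o)=u_p$. For $f\in\operatorname{Bir}(\mathbb P^2)$ put
$$h_f=f^{-1}(\ell)=(\deg f)\,\ell-\sum_q m_q(f)\,e_q.$$
Then $h_f^2=1$, $\omega(h_f)=-3$ and $h_{f\psi}=\psi^{-1}(h_f)$.

On any model $Y$ we have $h_f=H-\sum_{q\in B(Y)}\mu_qe_q$. Here $H$ is the class of the transform on $Y$ of the linear system of $f$, and the $\mu_q\ge0$ are its multiplicities. This system has no fixed component, so $H$ is nef. Multiplicities do not increase on passing to an infinitely near point, so the largest one is attained at a proper point of $Y$.

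**Hirzebruch surfaces.** The Picard group of $\mathbb F_\nu$ is generated by the fibre class $u$ and a section $S$, with
$$u^2=0,\qquad u\cdot S=1,\qquad S^2=-\nu,\qquad K\cdot u=-2,\qquad K\cdot S=\nu-2.$$
The *elementary transformation* at a proper point $q$ blows up $q$ and contracts the strict transform of its fibre. It yields $\mathbb F_{\nu\pm1}$, and it yields $\mathbb F_1$ when $\nu=0$. It preserves the class $u$. In the decomposition of $Z$ it replaces $e_q$ by $u-e_q$. The other exceptional classes are those over the common blow-up, and do not change.

## 3. Greedy walks are optimal

Call a class $x\in Z$

- a *net* if $x^2=1$ and $\omega(x)=-3$;
- a *pencil* if $x^2=0$ and $\omega(x)=-2$;
- a *root* if $x^2=-2$ and $\omega(x)=0$.

These conditions are purely numerical. A net is *genuine* if it equals $\psi(\ell)$ for some $\psi\in\operatorname{Bir}(\mathbb P^2)$.

Let $\Gamma$ be the bipartite graph of all nets and pencils, in which a net $a$ and a pencil $u$ are adjacent when $a\cdot u=1$. Isometries act on $\Gamma$. A *walk* is a sequence of successively adjacent vertices, with repetitions allowed.

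**Lemma 1.** *(a) The neighbours of $\ell$ are the classes $u_q$, for $q\in B(\mathbb P^2)$.*

*(b) The neighbours of $u_p$ are the classes*
$$\ell+\sum_{j=1}^s\bigl(u_p-e_{q_{2j-1}}-e_{q_{2j}}\bigr),$$
*where $s\ge0$ and $p,q_1,\dots,q_{2s}$ are distinct points of $B(\mathbb P^2)$.*

*Proof.* A class $x$ with $x\cdot\ell=1$ has the form $\ell-\sum c_qe_q$. It is a pencil exactly when $\sum c_q^2=\sum c_q=1$.

A class $x$ with $x\cdot u_p=1$ has the form $\ell+su_p-\sum_{q\ne p}c_qe_q$. It is a net exactly when $\sum c_q^2=\sum c_q=2s$.

In both cases $\sum c_q(c_q-1)=0$, so each integer $c_q$ is $0$ or $1$. ∎

For a root $r$, the reflection $\sigma_r(x)=x+(x\cdot r)r$ is an isometry. Define the *fold* along $r$ by
$$F_r(x)=x+\min(0,x\cdot r)\,r=\begin{cases}x&\text{if }x\cdot r\ge0,\\ \sigma_r(x)&\text{if }x\cdot r\le0.\end{cases}$$

**Lemma 2.** *A fold sends walks to walks.*

*Proof.* Let a net $a$ and a pencil $u$ be adjacent, and put $\alpha=a\cdot r$ and $\beta=u\cdot r$. The class $z=r-\beta a+(\beta-\alpha)u$ is orthogonal to $a$ and to $u$. By the Hodge index theorem,
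$$0\ge z^2=z\cdot r=\beta^2-2\alpha\beta-2.$$
If $\alpha\beta<0$, the right side is at least $1$, because $\alpha$ and $\beta$ are integers. Hence $\alpha\beta\ge0$. So $F_r$ acts on both $a$ and $u$ as the identity, or on both as $\sigma_r$. Either way their images are adjacent. ∎

Now fix $h\in Z$, and call $h\cdot x$ the *height* of $x$. A walk $v_0,\dots,v_N$ is *greedy* if each $v_{i+1}$ is a lowest neighbour of $v_i$ in $\Gamma$.

Write $x\preceq y$ if either $h\cdot x<h\cdot y$, or $x=\gamma(y)$ for some isometry $\gamma$ fixing $h$. Such isometries form a group and preserve heights. Hence $\preceq$ is transitive, and $x\preceq y$ implies $h\cdot x\le h\cdot y$. For a root $r$,
$$h\cdot r\ge0\quad\Longrightarrow\quad F_r(x)\preceq x\ \text{ for all }x. \tag{A}$$
Indeed, if $h\cdot r>0$, the fold strictly lowers every class that it moves. If $h\cdot r=0$, then $\sigma_r$ fixes $h$.

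**Proposition 3.** *Let $v_0,\dots,v_N$ be a greedy walk whose nets are genuine. Let $w_0,\dots,w_N$ be any walk with $w_0=v_0$. Then $v_N\preceq w_N$.*

*Proof.* We use induction on $N$. The case $N=0$ is trivial, so let $N\ge1$.

There are pairwise orthogonal roots $r_1,\dots,r_s$, with $s\ge0$, such that
$$w_1=v_1+r_1+\dots+r_s,\qquad v_0\cdot r_j=0,\qquad v_1\cdot r_j=1.$$
Indeed, this claim does not involve $h$ and is invariant under isometries. One of $v_0,v_1$ is a genuine net, so by Lemma 1(a) it suffices to check it when $\{v_0,v_1\}=\{\ell,u_p\}$.

- If $v_0=\ell$, then $w_1=u_q$ for some $q$. Take the single root $e_p-e_q$, or no root if $q=p$.
- If $v_0=u_p$, take the summands $u_p-e_{q_{2j-1}}-e_{q_{2j}}$ of Lemma 1(b).

The class $v_1+r_j=\sigma_{r_j}(v_1)$ is a neighbour of $\sigma_{r_j}(v_0)=v_0$. Since $v_1$ is a lowest neighbour of $v_0$, we get $h\cdot r_j\ge0$.

Put $F=F_{r_s}\cdots F_{r_1}$. We have $w_1\cdot r_j=-1$, and the $r_j$ are orthogonal. So the folds remove the summands $r_j$ from $w_1$ one at a time, and $F(w_1)=v_1$. By Lemma 2, $F(w_1),\dots,F(w_N)$ is a walk starting at $v_1$. The induction hypothesis and (A) give
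$$v_N\preceq F(w_N)\preceq w_N.\qquad∎$$

## 4. Predecessors give greedy walks

Fix $f\in\operatorname{Bir}(\mathbb P^2)$ and take $h=h_f$. For every $\psi\in\operatorname{Bir}(\mathbb P^2)$, the identity $h_{f\psi}=\psi^{-1}(h)$ gives
$$h\cdot\psi(\ell)=\deg(f\psi),\qquad h\cdot\psi(u_q)=\deg(f\psi)-m_q(f\psi). \tag{B}$$
By Lemma 1(a), the $\psi(u_q)$ are exactly the neighbours of $\psi(\ell)$. So the heights of $\psi(\ell)$ and of its neighbours determine the homaloidal type of $f\psi$. A lowest neighbour has height $\operatorname{comult}(f\psi)$.

If a Jonquières map $\varphi$ sends the lines through $o$ to the lines through $q$, then $u_q=\varphi(u_o)$ is adjacent to $\varphi(\ell)$. Thus, for every Jonquières map $\varphi$,
$$\ell,\ u_q,\ \varphi(\ell)\quad\text{is a walk for some proper point }q. \tag{C}$$

**Lemma 4.** *For every proper point $p\in\mathbb P^2$, there is a Jonquières map $\varphi$ such that $\varphi(\ell)$ is a lowest neighbour of $u_p$ in $\Gamma$.*

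*Proof.* Put $u=u_p$ and $c=h\cdot u=\deg f-m_p(f)$. Since $h^2=1$, we have $c\ge1$.

Consider the models $Y\cong\mathbb F_\nu$ obtained from the blow-up of $p$ by finitely many elementary transformations. Their fibres correspond to the lines through $p$ and have class $u$. On each of them write $h=H-\sum\mu_qe_q$. An elementary transformation at $q$ replaces $\mu_q$ by $c-\mu_q$ and keeps the other multiplicities.

Choose $Y$ so that the nonnegative integer $\sum\mu_q$ is least. Then $\mu_q\le c/2$ at every proper point of $Y$, and hence at every point of $B(Y)$.

The class $2H+cK_Y$ is orthogonal to $u$, so it equals $tu$ for some integer $t$. The equalities $h^2=1$ and $\omega(h)=-3$ say that $H^2=1+\sum\mu_q^2$ and $K_Y\cdot H=-3-\sum\mu_q$. Therefore
$$tc=H\cdot(2H+cK_Y)=2-3c+\sum\mu_q(2\mu_q-c)<0.$$
Since $H$ is nef,
$$0>t=(2H+cK_Y)\cdot S\ge c(\nu-2).$$
Thus $\nu\le1$.

If $\nu=0$, perform one more elementary transformation, at a proper point of largest multiplicity $\mu$. This gives $\mathbb F_1$, with one multiplicity equal to $c-\mu$ and all the others at most $\mu\le c/2$. So in both cases we obtain a model $Y\cong\mathbb F_1$ on which
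$$\mu_q+\mu_{q'}\le c\qquad\text{for all distinct }q,q'\in B(Y).$$

Let $\pi\colon Y\to\mathbb P^2$ contract the negative section to a point $o$. Let $\eta$ be the marking of $Y$, and put $\varphi=\eta\pi^{-1}$. This map sends the lines through $o$ to the lines through $p$. So it is a Jonquières map, and $\varphi(u_o)=u$. It also carries the exceptional classes over $\mathbb P^2$ other than $e_o$ to the exceptional classes over $Y$.

By Lemma 1(b), transported by $\varphi$, every neighbour of $u$ is the neighbour $\varphi(\ell)$ plus a sum of classes $u-e_q-e_{q'}$, with $q\ne q'$ in $B(Y)$. Each of these classes has height $c-\mu_q-\mu_{q'}\ge0$. ∎

**Lemma 5.** *If $f\varphi$ is a predecessor of $f$, then $\ell,u_p,\varphi(\ell)$ is a greedy walk for some proper point $p$.*

*Proof.* Put $b=\varphi(\ell)$. By Lemma 4, (B) and the definition of a predecessor,
$$h\cdot b\le h\cdot x\quad\text{for every proper point $p$ and every neighbour $x$ of }u_p. \tag{D}$$
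It therefore suffices to find a proper point $p$, of largest multiplicity for $f$, such that $u_p$ is adjacent to $b$.

By (C), $b$ is adjacent to $u_q$ for some proper point $q$. If $m_q(f)$ is largest, we are done.

Otherwise let $p$ be a proper point of largest multiplicity, and put $r=e_p-e_q$. Then $h\cdot r>0$ and $F_r(u_q)=u_p$. By Lemma 2, $F_r(b)$ is adjacent to $u_p$. If $F_r$ moved $b$, it would strictly lower it, contradicting (D). Hence $b=F_r(b)$ is adjacent to $u_p$. ∎

## 5. Proof of the theorem

Take $h=h_f$, and write $f_i=f\psi_i$, with $\psi_0=\mathrm{id}$. Apply Lemma 5 to $f_{i-1}$ and its predecessor $f_i$. Then transport the resulting walk by $\psi_{i-1}$, which sends $h_{f_{i-1}}$ to $h$. This gives a walk of two steps from $\psi_{i-1}(\ell)$ to $\psi_i(\ell)$ that is greedy for $h$. Concatenating these walks, we obtain a greedy walk
$$v_0,\dots,v_{2n},\qquad v_{2i}=\psi_i(\ell).$$
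In the same way, (C) gives a walk
$$w_0,\dots,w_{2n},\qquad w_{2i}=\varphi_1\cdots\varphi_i(\ell).$$
Both start at $\ell$. Extend each by one step, to a lowest neighbour of its last vertex. Proposition 3 gives
$$v_{2n}\preceq w_{2n}\qquad\text{and}\qquad v_{2n+1}\preceq w_{2n+1}.$$

By (B), the first relation gives $\deg f_n\le\deg g_n$, and the second gives $\operatorname{comult}(f_n)\le\operatorname{comult}(g_n)$. This proves (1) and (2).

If $\deg f_n=\deg g_n$, the first relation says that an isometry fixing $h$ sends $w_{2n}$ to $v_{2n}$. It induces a height-preserving bijection between their neighbours. By (B), $f_n$ and $g_n$ have the same homaloidal type. This proves (3).

Finally, the set of Jonquières maps contains the linear maps, and is stable under inversion and under composition with linear maps. So $\operatorname{lgth}(f)\le n$ if and only if some choice of $\varphi_1,\dots,\varphi_n$ makes $g_n$ linear. By (1), this happens if and only if $\deg f_n=1$. ∎

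## 6. The explicit algorithm

For completeness we also recover Blanc and Furter's formula for the type of a predecessor. It shows that the length depends only on the homaloidal type. It also reproves Castelnuovo's result that the length is finite.

**Proposition 6.** *Let $f$ have degree $d$ and multiplicities $m_0\ge m_1\ge\cdots$, padded with zeros. Put $c=d-m_0$. Let $s$ be the number of indices $j\ge1$ with $m_{2j-1}+m_{2j}>c$, and put*
$$\varepsilon=\sum_{j=1}^s(m_{2j-1}+m_{2j}-c).$$
*Up to order and zeros, every predecessor of $f$ has type*
$$(d-\varepsilon;\ m_0-\varepsilon,\ c-m_1,\dots,c-m_{2s},\ m_{2s+1},m_{2s+2},\dots).$$
*If $d\ge2$, then $\varepsilon>0$.*

*Proof.* Let $\ell,u_{p_0},b$ be the greedy walk that Lemma 5 attaches to a predecessor. Then $p_0$ has multiplicity $m_0$. Choose further distinct points $p_i$ of multiplicity $m_i$, and put
$$r_j=u_{p_0}-e_{p_{2j-1}}-e_{p_{2j}},\qquad\gamma=\sigma_{r_1}\cdots\sigma_{r_s}.$$

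A neighbour of $u_{p_0}$ with $t$ summands in Lemma 1(b) has height at least
$$d+\sum_{j=1}^t(c-m_{2j-1}-m_{2j})\ge d-\varepsilon.$$
The neighbour $\gamma(\ell)=\ell+r_1+\dots+r_s$ has height $d-\varepsilon$, so it has the same height as $b$. By Proposition 3, an isometry fixing $h$ sends $\gamma(\ell)$ to $b$. As in the proof of (3), the predecessor therefore has degree $d-\varepsilon$ and multiplicities $h\cdot\gamma(e_q)$.

Now $\gamma$ adds $r_1+\dots+r_s$ to $e_{p_0}$. For $j\le s$ it adds $r_j$ to each of $e_{p_{2j-1}}$ and $e_{p_{2j}}$. It fixes the other $e_q$. This gives the stated type.

The last assertion is Noether's inequality. We have $\sum m_i=3(d-1)$ and $\sum m_i^2=d^2-1$, so $m_i\le d-1$ for all $i$. Hence
$$d^2-1\le m_0(m_0-m_2)+m_1(m_1-m_2)+m_2\sum_i m_i\le(d-1)(m_0+m_1+m_2).$$
For $d\ge2$ this gives $m_1+m_2>c$, so $\varepsilon>0$. ∎

## References

[AC] M. Alberich-Carramiñana, *Geometry of the Plane Cremona Maps*, Lecture Notes in Math. 1769, Springer, 2002.

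[BCL] J. Baek, D. Conlon and J. Lee, *On the extremal number of incidence graphs*, arXiv:2501.00521.

[BF] J. Blanc and J.-P. Furter, *Length in the Cremona group*, Ann. H. Lebesgue 2 (2019), 187–257; arXiv:1803.05896.

[Ca] G. Castelnuovo, *Le trasformazioni generatrici del gruppo cremoniano nel piano*, Atti R. Accad. Sci. Torino 36 (1901), 861–874.

[CL] D. Conlon and J. Lee, *Finite reflection groups and graph norms*, Adv. Math. 315 (2017), 130–165.

[Co] A. Corti, *Factoring birational maps of threefolds after Sarkisov*, J. Algebraic Geom. 4 (1995), 223–254.

[H] R. Hartshorne, *Algebraic Geometry*, Graduate Texts in Math. 52, Springer, 1977.

[L] A. Lonjou, *Sur l'hyperbolicité de graphes associés au groupe de Cremona*, Épijournal Géom. Algébrique 3 (2019), Article 11; arXiv:1802.02910.

[M] Yu. I. Manin, *Cubic Forms*, 2nd ed., North-Holland, 1986.

[T] J. Tits, *Buildings of Spherical Type and Finite BN-Pairs*, Lecture Notes in Math. 386, Springer, 1974.

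[W] D. Wright, *Two-dimensional Cremona groups acting on simplicial complexes*, Trans. Amer. Math. Soc. 331 (1992), 281–300.
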